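\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\aproda}{\mathbin{\square}}
\newcommand{\aprodb}{\mathbin{\lozenge}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\FINC}{\mathsf{FC}}
\newcommand{\most}[2]{\forall^{#1}#2\;}

\title{A short proof of the Pachl--Stepr\={a}ns theorem\\ on DTC ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pachl and Stepr\={a}ns showed that the topological centre of $\beta G$ is
determined by a single ultrafilter when the group $G$ is countable and not
virtually FC, and is not so determined when $G$ is infinite and virtually BFC.
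We give a short proof of both statements, working directly from the definitions.
A variant of the construction removes the countability assumption.
\end{abstract}


\section{Introduction}

The product of ultrafilters $u$ and $v$ on an infinite group is an iterated
limit of $xy$, and the two orders of taking the limits give two ultrafilters,
$u\aproda v$ and $u\aprodb v$.
If they are different for each free ultrafilter $u$, then $v$ is said to
determine the topological centre, or to be a \emph{DTC ultrafilter}.

The notion is due to Dales, Lau and Strauss, who found such an ultrafilter on
the free group of rank two~\cite[12.22]{DLS}.
Pachl and Stepr\={a}ns~\cite{PS} linked the existence of DTC ultrafilters to the
sizes of conjugacy classes. Their main theorem has three parts:
\begin{enumerate}[label=(\Alph*)]
\item An infinite virtually BFC group has no DTC ultrafilter.
\item A countable group that is not virtually FC has a DTC ultrafilter.
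\item An infinite finitely generated group has a DTC ultrafilter exactly when it
is not virtually abelian.
\end{enumerate}
Sections~\ref{sec:prelim}--\ref{sec:countable} contain a simpler proof.
It keeps two ideas of~\cite{PS}: in (A), $v$ is tested against a power of
itself, and in (B), the two products are separated by a set
$W=\bigcup_n F_nx_n$ that has many almost disjoint right translates.

In~\cite{PS}, part (A) rests on a transfer theorem for subgroups of finite
index, a lemma on extending homomorphisms to $\beta G$, and the semigroup
structure of $\beta G$ and $\beta G\setminus G$.
None of these is needed here. One formula defines $u$, and the equality
$u\aproda v=u\aprodb v$ comes down to renaming variables.

For (B), the recursion in~\cite{PS} maintains two systems of disjointness
conditions, with four and three indices, which compare the translates
$Wx_i^{-1}$ with each other.
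We replace them by one property that does not mention the sequence:
\emph{$W\cap Wh$ is finite whenever $h$ has infinitely many conjugates.}
It is easier to arrange, and it confines the set
$\{y\mid Wy^{-1}\in u\}$ to a single coset of the FC-centre.
A brief induction takes the place of the appeal to B.H.~Neumann's covering
theorem~\cite{BHN}.
The only result quoted in the proofs is Schreier's lemma, which is used for (C).

Section~\ref{sec:uncountable} is not needed for (A)--(C).
It shows that (B) holds in every cardinality, which answers Question~3
of~\cite{PS} as far as (B) is concerned.


\section{Preliminaries}
    \label{sec:prelim}

Throughout, $G$ is an infinite group with identity $e$, and $\beta G$ is the set
of ultrafilters on $G$. An ultrafilter is \emph{free} if it contains no finite
set. For $u\in\beta G$ we use the customary quantifier notation:
$\most{u}{x}P(x)$ means that $\{x\in G\mid P(x)\}\in u$.
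This quantifier commutes with negation and conjunction.
The two products are defined, for $A\subseteq G$, by
\begin{align*}
A\in u\aproda v &\iff \most{u}{x}\most{v}{y} xy\in A
   \iff \{x\mid x^{-1}A\in v\}\in u ,\\
A\in u\aprodb v &\iff \most{v}{y}\most{u}{x} xy\in A
   \iff \{y\mid Ay^{-1}\in u\}\in v .
\end{align*}
In~\cite{PS}, infinite groups with a DTC ultrafilter are called DTC(1) and the
others DTC(2). The latter name reflects the fact that there are always
$v_0,v_1\in\beta G$ such that each free $u$ satisfies
$u\aproda v_i\neq u\aprodb v_i$ for some $i$~\cite[12.15]{DLS}.

A group is \emph{FC} if its conjugacy classes are finite, and \emph{BFC} if
their sizes have a finite bound. It has a property \emph{virtually} if some
subgroup of finite index has that property.
The elements of $G$ with finitely many conjugates form a normal subgroup, the
FC-centre, which we always denote by
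\[
N:=\FINC(G).
\]
This subgroup is FC and contains every FC subgroup of finite index.
So $G$ is virtually FC if and only if $N$ has finite index.

The following is P.M.~Neumann's separation lemma~\cite{PMN}, the counterpart for
group actions of the covering theorem in~\cite{BHN}.
We include a proof, for which no novelty is claimed.

\begin{lemma}
    \label{lem:sep}
Let $G$ act on a set $\Omega$ with all orbits infinite.
For any finite $A,B\subseteq\Omega$ there is $x\in G$ with $xA\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Use induction on $\card{A}$, for all $B$ at once; the case $A=\emptyset$ is
trivial. Let $a\in A$. For each $b\in B$ choose $s_b\in G$ with $s_bb\notin B$.
By the induction hypothesis, some $t\in G$ moves $A\setminus\{a\}$ off the
finite set $B\cup\bigcup_{b\in B}s_b^{-1}B$.
If $ta\notin B$, take $x:=t$. If $ta=b\in B$, take $x:=s_bt$.
\end{proof}

\begin{corollary}
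    \label{cor:switch}
If $G$ is not virtually FC, then for each finite $E\subseteq G$ some $x\in G$
satisfies
\begin{equation}
\label{eq:switch}
x\notin EN \qquad\text{and}\qquad
xhx^{-1}\notin E \quad\text{for all } h\in E\setminus N .
\end{equation}
\end{corollary}

\begin{proof}
Let $G$ act on $G/N$ by left multiplication and on $G\setminus N$ by
conjugation. All orbits are infinite.
Apply Lemma~\ref{lem:sep} to the disjoint union of these actions, with
$A:=\{N\}\cup(E\setminus N)$ and $B:=\{gN\mid g\in E\}\cup(E\setminus N)$.
\end{proof}

Property~\eqref{eq:switch} is a form of condition~4.1(i) in~\cite{PS}.
When $N=\{e\}$, its second half describes the switching elements of Frisch,
Tamuz and Vahidi Ferdowsi~\cite{FTV}.


\section{Sufficient condition for nonexistence}
    \label{sec:suff}

\begin{theorem}
    \label{th:bfc}
An infinite virtually BFC group $G$ has no DTC ultrafilter.
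\end{theorem}

\begin{proof}
Let $H$ be a subgroup of finite index whose conjugacy classes have at most $m$
elements, and put $n:=m!$.
Given $v\in\beta G$, we look for a free $u$ with $u\aproda v=u\aprodb v$.
If $v$ is principal then any free $u$ will do, so let $v$ be free.
Choose $g\in G$ with $g^{-1}H\in v$, and define an ultrafilter $u$ by
\[
A\in u \iff \most{v}{x_1}\dots\most{v}{x_n} (gx_1)\cdots(gx_n)\,g\in A .
\]
It is free, because $v$ is free and the product is an injective function of
$x_n$. By definition,
\begin{align}
\label{eq:box}
A\in u\aproda v &\iff
  \most{v}{x_1}\dots\most{v}{x_n}\most{v}{y} (gx_1)\cdots(gx_n)(gy)\in A ,\\
\label{eq:diamond}
A\in u\aprodb v &\iff
  \most{v}{y}\most{v}{x_1}\dots\most{v}{x_n} (gx_1)\cdots(gx_n)(gy)\in A .
\end{align}

Fix $y\in g^{-1}H$, and let $C$ be the conjugacy class of $gy$ in $H$.
For $x\in g^{-1}H$, conjugation by $gx$ permutes $C$.
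As $C$ is finite, this permutation is one and the same $\sigma$ for all $x$ in
some set $V_y\in v$.
Since $\sigma^n$ is the identity, $(gx_1)\cdots(gx_n)$ commutes with $gy$
whenever $x_1,\dots,x_n\in V_y$.

We may therefore move $gy$ to the front of the product in~\eqref{eq:diamond}.
The resulting condition is the one in~\eqref{eq:box} with the variables renamed.
\end{proof}

The bound $m$ served only to make $C$ finite and $\sigma^n$ trivial.
So the proof applies unchanged if $H$ is FC and, for some $n\geq1$, all $n$-th
powers in $H$ are central in $H$. This covers \cite[Theorem~3.3]{PS} as well.


\section{Countable groups}
    \label{sec:countable}

\begin{lemma}
    \label{lem:W}
Let $G$ be countable and not virtually FC.
There are infinite sets $X,W\subseteq G$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{W:cosets}
distinct elements of $X$ lie in distinct cosets of $N$;
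\item\label{W:thick}
$gX\setminus W$ is finite for every $g\in G$;
\item\label{W:thin}
$W\cap Wh$ is finite for every $h\in G\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\{g_0,g_1,\dots\}$ and $F_0:=\{e\}$.
Given $F_n$, choose $x_n$ satisfying~\eqref{eq:switch} for $E=F_nF_nF_n$, and
then a finite set $F_{n+1}=F_{n+1}^{-1}$ containing $F_n\cup F_nx_n\cup\{g_n\}$.
Put
\[
X:=\{x_0,x_1,\dots\},\qquad W:=\bigcup_n F_nx_n .
\]
For $k<n$ we have $x_k\in F_n$ and $x_n\notin F_nN$.
So $X$ is infinite and \ref{W:cosets} holds.
Each $g\in G$ belongs to $F_n$ for all large $n$, which gives~\ref{W:thick}.

For~\ref{W:thin}, let $h\in F_m\setminus N$, and suppose that $ax_nh=bx_k$ with
$a\in F_n$ and $b\in F_k$. It suffices to show that $k,n<m$.
Exchanging the two sides and replacing $h$ by $h^{-1}$ if necessary, assume
$k\leq n$. If $n\geq m$, then $h\in F_n\setminus N$, and $F_nF_nF_n$ contains
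\[
x_n=a^{-1}(bx_k)h^{-1} \quad\text{if } k<n,
\qquad\qquad
x_nhx_n^{-1}=a^{-1}b \quad\text{if } k=n .
\]
Either case contradicts the choice of $x_n$.
\end{proof}

\begin{theorem}
    \label{th:countable}
A countable group $G$ that is not virtually FC has a DTC ultrafilter.
\end{theorem}

\begin{proof}
Take $X$ and $W$ from Lemma~\ref{lem:W}, and any free ultrafilter $v$ with
$X\in v$. Let $u$ be free.
By~\ref{W:thick}, $g^{-1}W\in v$ for all $g\in G$, so $W\in u\aproda v$.

If $Wy^{-1}$ and $Wz^{-1}$ both belong to $u$, then their intersection
$(W\cap Wz^{-1}y)y^{-1}$ is infinite, so $z^{-1}y\in N$ by~\ref{W:thin}.
Thus $\{y\mid Wy^{-1}\in u\}$ is contained in one coset of $N$, and
by~\ref{W:cosets} it is not in $v$. Hence $W\notin u\aprodb v$.
\end{proof}

\begin{corollary}
    \label{cor:fg}
An infinite finitely generated group $G$ has a DTC ultrafilter exactly when it
is not virtually abelian.
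\end{corollary}

\begin{proof}
If $G$ is virtually abelian, Theorem~\ref{th:bfc} applies.
Conversely, if $G$ has no DTC ultrafilter, then $N$ has finite index by
Theorem~\ref{th:countable}.
Schreier's lemma~\cite[Theorem~1.41]{Rob} states that finite generation passes
to subgroups of finite index, so $N$ has a finite generating set.
The centralizer in $N$ of each generator has finite index.
The intersection of these centralizers is the centre of $N$, which is therefore
an abelian subgroup of finite index in $G$.
\end{proof}

This completes the proof of (A), (B) and (C).


\section{Uncountable groups}
    \label{sec:uncountable}

In an uncountable group, property~\ref{W:thin} of Lemma~\ref{lem:W} may be
unattainable; see Example~\ref{ex:product}.
The remedy is to let the separating set depend on $u$.
As in the proof of \cite[Theorem~2.2]{PS}, we place a right translate of each
finite set by transfinite recursion.

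\begin{theorem}
    \label{th:general}
Every group $G$ that is not virtually FC has a DTC ultrafilter.
\end{theorem}

\begin{proof}
Let $\kappa:=\card{G}$.
Note first that $x$ in Corollary~\ref{cor:switch} can be found outside any given
set $Q\subseteq G$ with $\card{Q}<\kappa$.
Indeed, pick $s\in G\setminus QQ^{-1}$, and let $t$ satisfy~\eqref{eq:switch}
for $E\cup s^{-1}E\cup s^{-1}Es$.
Then both $t$ and $st$ satisfy~\eqref{eq:switch} for $E$, and they are not both
in $Q$.

List the nonempty finite subsets of $G$ as $F_\alpha$, $\alpha<\kappa$.
We choose elements $x_\alpha$ recursively, writing $B_\alpha:=F_\alpha x_\alpha$
and $P_\alpha:=\bigcup_{\gamma<\alpha}B_\gamma$.
The set $Q:=F_\alpha^{-1}P_\alpha P_\alpha^{-1}P_\alpha$ has fewer than $\kappa$
elements, so we can take $x_\alpha\notin Q$ satisfying~\eqref{eq:switch} for
$E=F_\alpha\cup F_\alpha^{-1}F_\alpha$. Then
\begin{equation}
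\label{eq:blocks}
B_\alpha\cap P_\alpha P_\alpha^{-1}P_\alpha=\emptyset ,
\end{equation}
and in particular the sets $B_\alpha$ are pairwise disjoint.
For $h\in G$ and finite $K\subseteq G$ put
\[
W:=\bigcup_{\alpha<\kappa}B_\alpha,\qquad
W_h:=\bigcup\{B_\alpha\mid h\in F_\alpha\},\qquad
X_K:=\{x_\alpha\mid K\subseteq F_\alpha\}.
\]
The sets $X_K$ have the finite intersection property; let $v$ be an ultrafilter
containing them all.
Since $X_{\{g\}}\cap gN=\emptyset$, no coset of $N$ is in $v$.
Since $gX_{\{g,h\}}\subseteq W_h\subseteq W$ for all $g$ and $h$, the set $W$
and all the sets $W_h$ belong to $u\aproda v$ for every $u$.

Suppose that $u$ is free and $u\aproda v=u\aprodb v$.
Then $\{y\mid Wy^{-1}\in u\}$ is in $v$, so it contains $y_1$ and $y_2$ with
$h:=y_1^{-1}y_2\notin N$.
As $W_h\in u\aprodb v$, there is also $y_3$ with $W_hy_3^{-1}\in u$.
The set
\[
D:=Wy_1^{-1}\cap Wy_2^{-1}\cap W_hy_3^{-1}
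\]
belongs to $u$, so it is infinite.

Let $T:=\{y_1,y_2,y_3\}$. For $z\in D$ we have $zT\subseteq W$; let $\rho(z)$
be the largest $\alpha$ such that $zT$ meets $B_\alpha$.
The function $\rho$ is finite-to-one, because $z\in B_{\rho(z)}T^{-1}$.
So there are $z',z\in D$ with $\rho(z')<\rho(z)=:\alpha$.
From $z'T\subseteq P_\alpha$ we get $T^{-1}T\subseteq P_\alpha^{-1}P_\alpha$.
If $zT$ met $P_\alpha$, it would lie in
$P_\alpha T^{-1}T\subseteq P_\alpha P_\alpha^{-1}P_\alpha$, and
by~\eqref{eq:blocks} it would miss $B_\alpha$.
Therefore $zT\subseteq B_\alpha$.

Now $zy_3\in W_h\cap B_\alpha$ gives $h\in F_\alpha$.
Writing $zy_1=ax_\alpha$ and $zy_2=bx_\alpha$ with $a,b\in F_\alpha$, we obtain
$x_\alpha hx_\alpha^{-1}=a^{-1}b\in F_\alpha^{-1}F_\alpha$,
contrary to the choice of $x_\alpha$.
\end{proof}

\begin{example}
    \label{ex:product}
\emph{A group to which the countable argument does not extend.}

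Let $G:=\mathbb{F}_2\times\mathbb{R}$, where $\mathbb{F}_2$ is free of rank two.
Here $N$ is the factor $\mathbb{R}$, so Theorem~\ref{th:general} applies.
But if all left translates of a set $W$ belong to one ultrafilter, then $W$
fails property~\ref{W:thin} of Lemma~\ref{lem:W}.

To see this, fix $g\in G\setminus N$ and put $S:=W\cap g^{-1}W$.
Any two left translates of $S$ meet, so $SS^{-1}=G$ and $S$ is uncountable.
Since $g$ has countably many conjugates, $w^{-1}gw$ takes the same value
$h\notin N$ for infinitely many $w\in S$.
For each of them, $wh=gw\in W\cap Wh$.
\end{example}


\section{Open problems}

Theorems~\ref{th:bfc} and~\ref{th:general} leave undecided only groups that are
virtually FC but not virtually BFC.
The method of section~\ref{sec:countable} does not reach them.
If $h$ has finitely many conjugates, then the identity $xh=(xhx^{-1})x$ shows
that property~\ref{W:thick} of Lemma~\ref{lem:W}, for an infinite set $X$,
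forces $W\cap Wh$ to be infinite.
In particular, Question~1 of~\cite{PS} is not settled here:

\begin{question}
Can an infinite FC group have a DTC ultrafilter?
\end{question}


\begin{thebibliography}{9}

\bibitem{DLS}
H.G.~Dales, A.T.-M.~Lau and D.~Strauss,
\emph{Banach algebras on semigroups and on their compactifications},
Mem. Amer. Math. Soc. \textbf{205} (2010), no.~966.

\bibitem{FTV}
J.~Frisch, O.~Tamuz and P.~Vahidi Ferdowsi,
\emph{Strong amenability and the infinite conjugacy class property},
Invent. Math. \textbf{218} (2019); arXiv:1801.04024.

\bibitem{BHN}
B.H.~Neumann,
\emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{PMN}
P.M.~Neumann,
\emph{The structure of finitary permutation groups},
Arch. Math. \textbf{27} (1976), 3--17.

\bibitem{PS}
J.~Pachl and J.~Stepr\={a}ns,
\emph{DTC ultrafilters on groups},
arXiv:1910.07505. (All references are to the arXiv version.)

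\bibitem{Rob}
D.J.S.~Robinson,
\emph{Finiteness conditions and generalized soluble groups, Part~1},
Springer, 1972.

\end{thebibliography}

\end{document}
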